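\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE\bf Integrability and Tails of Multiple Extremal Integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient condition for the finiteness of a multiple extremal integral of any order with respect to an $\alpha$-Fr\'echet random sup measure. The condition consists of finitely many integrals, each weighted by a product of logarithms indexed by set partitions. The same integrals determine the tail probability at every level, up to constants depending only on the order. It follows that the sufficient condition of Bai and Chen is necessary in order two and in no higher order, which answers their question. Their results on dominated convergence, tail asymptotics and independence are shown to hold for all integrable functions. The criterion and the tail results also hold for multiple symmetric $\alpha$-stable integrals.
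\end{abstract}

\textit{Keywords}: Multiple stochastic integrals, Random sup measures, Integrability, Regular variation, Stable chaos

Mathematics Subject Classification (2020) 60G70 (1st); 60H05, 60G52 (2nd)

\section{Introduction}

This paper determines the functions $f$ for which the \emph{multiple extremal integral}
\[
I_k^e(f)={}^e\!\!\int_{E^k}f(u_1,\ldots,u_k)\,M_\alpha(du_1)\cdots M_\alpha(du_k)
\]
is finite. Here $M_\alpha$ is an independently scattered $\alpha$-Fr\'echet random sup measure, $\alpha>0$, with $\sigma$-finite control measure $\mu$ on a Borel space $E$. The function $f$ belongs to the class $\mathcal L_k$ of measurable maps $E^k\to[0,\infty]$ vanishing on the diagonals. It is called \emph{integrable} if $I_k^e(f)<\infty$ a.s.

Single extremal integrals go back to \cite{dH,StT}, and for them integrability means $\int f^\alpha d\mu<\infty$. The multiple integrals were constructed by Bai and Chen \cite{BC}. They showed that $\int f^\alpha d\mu^k<\infty$ is necessary, and that it is sufficient to have
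\begin{equation}\label{BCcond}
\int_{E^k}f^\alpha\Big(1+\ln_+\frac{f^\alpha}{w^{\otimes k}}\Big)^{k-1}d\mu^k<\infty
\quad\text{for some probability density $w>0$ on $(E,\mu)$}
\end{equation}
\cite[Theorems 3.3 and 3.5]{BC}. They asked whether \eqref{BCcond} is necessary for $k\ge2$ \cite[Remark 3.9]{BC}. Their theorems on tails and independence assume \eqref{BCcond}, with a further iterated logarithm when $k=2$.

The parallel problem for symmetric $\alpha$-stable integrals is older. Double integrals were characterized in \cite{RW,KW}. Triple integrals are reported to be treated in an unpublished manuscript of T.~R.~McConnell, which we have not seen. In general order, Samorodnitsky and Szulga \cite{SS} found the tail asymptotics under logarithmic moment assumptions of the kind just described. There are also criteria of every order for general multiple Poisson integrals \cite{KS} and for multiple random series and maxima \cite{LZ}. These are formulated through successive truncations of sections in the space of random points. We use the section method of \cite{LZ}. What we add is a closed-form evaluation of the resulting quantities in terms of logarithmic integrals on $E^k$. The main difficulty is a volume estimate for polytopes defined by arbitrary set functions (Lemma \ref{lem:geo}).

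Section \ref{sec:prelim} recalls the Poisson representation. Section \ref{sec:int} proves the main result, Theorem \ref{thm:main}, and answers the question of \cite{BC}. We then treat convergence (Section \ref{sec:conv}), exact tail asymptotics (Section \ref{sec:tail}) and independence (Section \ref{sec:ind}), assuming only integrability. Section \ref{sec:stable} concerns stable integrals. The volume estimates are proved in the Appendix.

We write $[k]=\{1,\ldots,k\}$, $\ln_+x=\ln(x\vee1)$, $u_J=(u_i)_{i\in J}$ and $x^J=\prod_{i\in J}x_i$. The symbol $du_J$ means integration with respect to $\mu^J$. The set of partitions of $J$ into $r$ nonempty blocks is $\mathcal P_r(J)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $k$, and $A\asymp B$ means $cB\le A\le CB$.

\section{Poisson representation and basic properties}\label{sec:prelim}

Let $\nu$ be the product of $\mu$ and Lebesgue measure on $S=E\times(0,\infty)$. Let $\Pi,\Pi_1,\ldots,\Pi_k$ be independent Poisson processes with intensity $\nu$. We write a tuple of points of $S$ as $z=(u_i,x_i)_{i}$. For measurable $F:E^k\to[0,\infty]$ put
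\[
X(F)=\bigvee_{z_1,\ldots,z_k\in\Pi\ \text{distinct}}\frac{F(u)}{x^{[k]}},\qquad
Z(F)=\bigvee_{z\in\Pi_1\times\cdots\times\Pi_k}\frac{F(u)}{x^{[k]}}.
\]
For $q>1$, define $X_q(F)\ge X(F)$ and $Z_q(F)\ge Z(F)$ by replacing the supremum with the $\ell^q$ norm. The LePage representation \cite[Corollary 2.10]{BC} states that, jointly in $k$ and $f\in\mathcal L_k$,
\begin{equation}\label{rep}
I_k^e(f)^\alpha\overset d=X(f^\alpha).
\end{equation}
By the Mecke formula \cite[Chapter 4]{LP}, the expected sum of a nonnegative function over either collection of tuples is its $\nu^k$-integral. In particular, null sets of $E^k$ play no role. Conversely, a subset of $E^k$ of positive measure a.s.\ contains the $u$-component of some tuple.

We measure the size of $F$ and of its sections by
\begin{equation}\label{canon}
\|F\|=\big(\EE\sqrt{Z(F)}\big)^2,\qquad a_J(u_J)=\|F(u_J,\cdot)\|,\quad J\subset[k].
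\end{equation}
A function of no variables is its own size, so $a_{[k]}=F$ and $a_\emptyset=\|F\|$. If $\|F\|<\infty$ then $F<\infty$ a.e., and if $\|F\|=0$ then $F=0$ a.e.

\begin{lem}\label{lem:basic}
Let $t>0$.
\begin{enumerate}[label=(\alph*)]
\item Multiplying the intensity of every $\Pi_i$ by $\varepsilon$ multiplies $Z(F)$ by $\varepsilon^k$ in law.
\item $\PP(Z(F)>t)\le s\,\PP(Z(F)>st)$ for $s\ge1$.
\item $\PP(X(F)>t)\ge k^{-k}\,\PP(Z(F)>t)$.
\item $\|a_L(u_K,\cdot)\|\le a_K(u_K)$ for all $K\subset L$ and all $u_K$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), rescale the $x_i$. Given $\Pi_2,\ldots,\Pi_k$, the probability that $Z(F)>t$ has the form $1-e^{-Y/t}$, so (b) follows from concavity. For (c), color the points of $\Pi$ independently and uniformly with $k$ colors, and keep the tuples whose $i$th point has color $i$. By (a), $X(F)$ stochastically dominates $k^{-k}Z(F)$, as in \cite[Proposition 3.6]{BC}. Now apply (b). For (d), write $\sqrt{a_L}$ as an expectation over $(\Pi_i)_{i\notin L}$, and move the supremum over the points indexed by $L\setminus K$ inside this expectation.
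\end{proof}

\section{Integrability}\label{sec:int}

\subsection{The criterion}

Let $b=(b_J)$ be a family of measurable functions $b_J:E^J\to[0,\infty]$, indexed by the nonempty $J\subset[k]$. For $t>0$ set
\begin{equation}\label{Psi}
\begin{aligned}
V_J(b,t)&=\prod_{r=2}^{|J|}\bigg(1+\min_{\pi\in\mathcal P_r(J)}\ln_+\frac{t^{r-1}\,b_J(u_J)}{\prod_{B\in\pi}b_B(u_B)}\bigg),\\
\Psi_b(t)&=\sum_{\emptyset\ne J\subset[k]}\int_{E^J}b_J\,V_J(b,t)\,du_J .
\end{aligned}
\end{equation}
An empty product is $1$, the integrand is $0$ where $b_J=0$, and a positive number divided by $0$ is $\infty$. If some $b_J$ is infinite on a set of positive measure, then $\Psi_b=\infty$. Directly from the definition,
\begin{equation}\label{slow}
\Psi_b(t)\le\Psi_b(st)\le(1+k\ln s)^{k-1}\Psi_b(t),\qquad s\ge1.
\end{equation}
Likewise, $\Psi_b\asymp\Psi_{b'}$ if $b_J\asymp b_J'$ for all $J$.

\begin{defn}\label{def:N}
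Put $N_0(y)=y$ for $y\in[0,\infty]$. For $k\ge1$ and measurable $F:E^k\to[0,\infty]$, define successively
\[
F_J(u_J)=N_{k-|J|}\big(F(u_J,\cdot)\big)\quad(\emptyset\neq J\subset[k]),\qquad
\Psi_F=\Psi_{(F_J)},
\]
and $N_k(F)=\inf\{t>0:\Psi_F(t)<t\}$, with $\inf\emptyset=\infty$.
\end{defn}

The infimum may be restricted to rational $t$, so the $F_J$ are measurable. By \eqref{slow}, $N_k(F)<\infty$ if and only if $\Psi_F(1)<\infty$.

\begin{thm}\label{thm:main}
Let $k\ge1$, $f\in\mathcal L_k$ and $F=f^\alpha$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $I_k^e(f)<\infty$ a.s.
\item $\Psi_F(1)<\infty$.
\item $\Psi_b(1)<\infty$ for some family $b$ with $b_{[k]}=F$.
\end{enumerate}
Moreover, for every $f\in\mathcal L_k$ and every $t>0$,
\begin{equation}\label{twosided}
\PP\big(I_k^e(f)^\alpha>t\big)\asymp\min\Big\{1,\frac{\Psi_F(t)}t\Big\},
\end{equation}
with constants depending only on $k$.
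\end{thm}

Condition (ii) is computed from $f$ by a recursion on the order. Condition (iii) involves no recursion. Taking $b_J=w^{\otimes J}$ for $J\ne[k]$ in (iii) recovers the sufficiency of \eqref{BCcond}.

\begin{rem}\label{rem:low}
We have $N_1(F)=\int F\,d\mu$. For $k=2$ the functions $F_1,F_2$ are thus the ordinary marginals, and (ii) reads
\begin{equation}\label{RWcond}
\int_{E^2}F\Big(1+\ln_+\frac{F(u_1,u_2)}{F_1(u_1)F_2(u_2)}\Big)du<\infty .
\end{equation}
This is the condition found in \cite{RW,KW} for double stable integrals. If $m=\int F\in(0,\infty)$ and $D=\int F\big(1+\ln_+(mF/F_1F_2)\big)$, then $D\le N_2(F)\le5D$. Indeed, $\Psi_F(t)<t$ forces $t>m$ and hence $t>D$, while $\Psi_F(t)\le2m+D+m\ln_+(t/m)$.

For $k=3$ and $\{i,j,l\}=[3]$, we have $F_{ij}=\int F\,du_l$ and therefore
\[
F_i\asymp\int F\Big(1+\ln_+\frac{F\int F\,du_jdu_l}{F_{ij}F_{il}}\Big)du_jdu_l .
\]
The term of $\Psi_F(1)$ with $J=[3]$ is
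\[
\int_{E^3}F\Big(1+\min_i\ln_+\frac F{F_iF_{jl}}\Big)\Big(1+\ln_+\frac F{F_1F_2F_3}\Big)du .
\]
\end{rem}

\subsection{Two volume estimates}

Let $\Lambda$ be a set with $n\ge1$ elements, and let $h$ be a real function on its subsets with $h(\emptyset)=0$. For a partition $\pi$ of $\Lambda$ put $\Delta_h(\pi)=h(\Lambda)-\sum_{B\in\pi}h(B)$, and set
\[
V(h)=\prod_{r=2}^n\Big(1+\min_{\pi\in\mathcal P_r(\Lambda)}\Delta_h(\pi)_+\Big).
\]
For $y\in\mathbb R^\Lambda$ write $y(B)=\sum_{i\in B}y_i$, and consider the polytopes
\[
P_s(h)=\big\{y:\ y(\Lambda)=h(\Lambda)+s,\ \ y(B)\ge h(B)\text{ for }\emptyset\ne B\subsetneq\Lambda\big\}.
\]
Their volume $|P_s(h)|$ is Lebesgue measure in any $n-1$ of the coordinates, and equals $1$ if $n=1$. Put $W(h)=|P_0(h)|$.

\begin{lem}\label{lem:volup}
For $s\in\mathbb R$ we have $|P_s(h)|\le(1+|s|)^{n-1}V(h)$. This remains true if $h$ takes the value $-\infty$ on some nonempty proper subsets.
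\end{lem}

The reverse inequality fails, since $P_0(h)$ may be empty. The next lemma accounts for the failure by terms of lower order. For $K\subset L\subset\Lambda$, the \emph{minor} $h^{K,L}$ is the function $B\mapsto h(K\cup B)-h(K)$ on subsets of $L\setminus K$. Write $V^{K,L}=V(h^{K,L})$, with $V^{K,K}=1$, and put
\begin{align*}
\delta(I,J)&=h(I)+h(J)-h(I\cup J)-h(I\cap J),\\
T_{I,J}(h)&=e^{\delta(I,J)}\,V^{\emptyset,I\cap J}\,V^{I\cap J,I}\,V^{I\cap J,J}\,V^{I\cup J,\Lambda}.
\end{align*}

\begin{lem}\label{lem:geo}
There is a constant $C_n$ such that, for every real-valued $h$ as above,
\[
V(h)\le C_n\Big(W(h)+\sum_{\emptyset\ne I,J\subsetneq\Lambda}T_{I,J}(h)\Big).
\]
\end{lem}

Both lemmas are proved in Appendix \ref{app}.

\subsection{Sufficiency}

\begin{prop}\label{prop:up}
Let $q>1$ and $b_{[k]}=F$. For all $t>0$, both $\PP(X_q(F)>t)$ and $\PP(Z_q(F)>t)$ are at most $C_{k,q}\Psi_b(t)/t$.
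\end{prop}
\begin{proof}
We treat $X_q$; the proof for $Z_q$ is identical. Assume $\Psi_b(t)<\infty$. For nonempty $J$ define, on $S^J$,
\[
\theta_J=\min\Big\{1,\Big(\frac{b_J}{tx^J}\Big)^q\Big\}\,\one\{tx^B\ge b_B\text{ for all }\emptyset\ne B\subsetneq J\}.
\]
Let $\Theta$ be the sum of $\theta_J$ over all $J$ and all $J$-indexed tuples of distinct points of $\Pi$.

Suppose $\Theta<1$. Then no tuple satisfies $tx^J<b_J$, because a minimal sub-tuple with this property would contribute $1$ to $\Theta$. So the terms with $J=[k]$ add up to $(X_q(F)/t)^q$, and $X_q(F)<t$. Hence $\PP(X_q(F)>t)\le\EE\Theta=\sum_J\int\theta_J\,d\nu^J$.

Fix $u_J$ with $b_J(u_J)>0$. Put $h(B)=\ln(b_B(u_B)/t)$ for nonempty $B\subset J$, so that $V(h)=V_J(b,t)$. The substitution $y_i=\ln x_i$, $s=y(J)-h(J)$ and Lemma \ref{lem:volup} give
\[
\int\theta_J\,dx_J=\frac{b_J}t\int_{\mathbb R}\min\{e^s,e^{(1-q)s}\}\,|P_s(h)|\,ds\le C_{k,q}\frac{b_J}tV_J(b,t).
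\]
It remains to integrate over $u_J$ and sum over $J$.
\end{proof}

\subsection{Necessity}

Call a family $(a_J)_{J\subset[k]}$ \emph{admissible at level} $t\in(0,\infty)$ if $a_\emptyset=t$ and the inequalities in Lemma \ref{lem:basic}(d) hold. For example, the family \eqref{canon} is admissible at any finite positive level $t\ge\|F\|$, once $a_\emptyset$ is replaced by $t$. Admissibility passes to sections: if $K\subset L$ and $u_K$ is fixed, then
\begin{equation}\label{section}
\big(a_{K\cup B}(u_K,\cdot)\big)_{\emptyset\ne B\subset L\setminus K}
\end{equation}
is admissible at any finite positive level $s\ge a_K(u_K)$.

For an admissible family and a.e.\ $u$ with $a_{[k]}(u)>0$, all the numbers $a_B(u_B)$ lie in $(0,\infty)$. At such $u$ we set $h_u(B)=\ln(a_B(u_B)/t)$. Below, a function of $h_u$ is taken to be zero where the values of $h_u$ that it involves are undefined.

The first step is the second moment argument behind the Section Lemma of \cite{LZ}.

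\begin{lem}\label{lem:second}
If $a$ is admissible at level $t$, then $\int a_{[k]}W(h_u)\,du\le Ct\,\PP(Z(a_{[k]})>t)$.
\end{lem}
\begin{proof}
Let
\[
G=\big\{z\in S^k:\ tx^B\ge a_B(u_B)\text{ for all }B\ne\emptyset,\ \ tx^{[k]}\le e\,a_{[k]}(u)\big\}.
\]
In the coordinates $y_i=\ln x_i$, the section of $G$ at $u$ contains $P_0(h_u)+s(1,0,\ldots,0)$ for $0\le s\le1$. Thus $\nu^k(G)\ge t^{-1}\int a_{[k]}W(h_u)\,du$. We prove by induction on $k$ that $\nu^k(G)\le C\,\PP(Z(a_{[k]})>t)$.

Fix $z_K$ with $\emptyset\ne K\subsetneq[k]$. The section of $G$ at $z_K$ is empty unless $tx^K\ge a_K(u_K)$. In that case it lies in the analogue of $G$ for the family \eqref{section}, with $L=[k]$ and level $tx^K$. By induction, all such sections have measure at most $C$. For $k=1$ there are no sections to consider.

Take $G_0\subset G$ of finite measure and $\varepsilon^k=1/(4e)$. Let $\xi$ count the tuples in $G_0$ formed from $k$ independent Poisson processes of intensity $\varepsilon\nu$. Then $\EE\xi=\varepsilon^k\nu^k(G_0)$. Grouping pairs of tuples by the coordinates in which they agree gives $\EE\xi^2\le(\EE\xi)^2+C\,\EE\xi$. Therefore
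\[
\frac{\EE\xi}{\EE\xi+C}\le\PP(\xi>0)\le p:=\PP(Z(a_{[k]})\ge4t).
\]
The second inequality follows from Lemma \ref{lem:basic}(a), since $a_{[k]}/x^{[k]}\ge t/e$ on $G$. As $\|a_{[k]}\|\le t$, Markov's inequality gives $p\le1/2$. Hence $\EE\xi\le2Cp$. Now let $G_0$ increase to $G$.
\end{proof}

\begin{prop}\label{prop:low}
If $a$ is admissible at level $t$, then
\begin{equation}\label{low}
\Psi_a(t)\le Ct\sum_{\emptyset\ne K\subset[k]}\PP(Z(a_K)>t).
\end{equation}
In particular, $\Psi_a(t)\le Ct$.
\end{prop}
\begin{proof}
For $k=1$ this is Lemma \ref{lem:second}. Assume the result in all orders below $k$. It then bounds each term of $\Psi_a(t)$ with $J\ne[k]$. Applied to \eqref{section} at level $a_K(u_K)$, it also gives
\begin{equation}\label{minor}
\int a_L\,V^{K,L}\,du_{L\setminus K}\le C\,a_K(u_K)\qquad\text{if }|L\setminus K|<k,\ \ 0<a_K(u_K)<\infty .
\end{equation}
Here $V^{K,L}$ refers to $h_u$, and it depends only on $u_L$.

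The remaining term is $\int a_{[k]}V(h_u)\,du$. By Lemmas \ref{lem:geo} and \ref{lem:second}, it suffices to bound $\int a_{[k]}T_{I,J}(h_u)\,du$ for nonempty proper $I,J$. We have
\[
a_{[k]}T_{I,J}(h_u)=\frac{a_{[k]}V^{I\cup J,[k]}}{a_{I\cup J}}\cdot\frac{a_JV^{I\cap J,J}}{a_{I\cap J}}\cdot a_IV^{I\cap J,I}V^{\emptyset,I\cap J}.
\]
Only the first factor depends on the variables outside $I\cup J$, and by \eqref{minor} its integral over them is at most $C$. The second factor is removed in the same way by integrating over $u_{J\setminus I}$.

If $I\cap J=\emptyset$, what remains is $\int a_IV_I(a,t)\,du_I$. Otherwise, one more use of \eqref{minor} bounds it by $C\int a_{I\cap J}V_{I\cap J}(a,t)\,du_{I\cap J}$. Both are terms already bounded.
\end{proof}

\begin{lem}\label{lem:PZ}
If $0<t<\infty$ and $t\le\|F\|$, then $\PP(Z(F)>t)\ge c$.
\end{lem}
\begin{proof}
First let $\|F\|<\infty$. We may then take $t=\|F\|$. For the family \eqref{canon}, Propositions \ref{prop:up} and \ref{prop:low} and \eqref{slow} give
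\[
\PP(Z(F)>st)\le Cs^{-1}(1+\ln s)^{k-1},\qquad s\ge1 .
\]
Hence $\EE Z(F)^{3/4}\le Ct^{3/4}$. By H\"older's inequality,
\[
\tfrac12\sqrt t\le\EE\big[\sqrt{Z(F)}\,\one_{\{Z(F)>t/4\}}\big]\le C\sqrt t\;\PP(Z(F)>t/4)^{1/3}.
\]
Lemma \ref{lem:basic}(b) finishes this case.

If $\|F\|=\infty$, take $E_n\uparrow E$ of finite measure and apply the first case to $(F\wedge n)\one_{E_n^k}$. These functions have finite size, since their $Z$ is at most a constant times a product of independent $1$-Fr\'echet variables. Their sizes tend to infinity by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F:E^k\to[0,\infty]$ be measurable, and let $a$ be the family \eqref{canon}.

\medskip\noindent\textbf{Step 1}: We show that
\begin{equation}\label{Zlow}
\PP(Z(F)>t)\ge c\min\{1,\Psi_a(t)/t\},\qquad t>0 .
\end{equation}
For $t\le\|F\|$ use Lemma \ref{lem:PZ}. For $t>\|F\|$ the bound \eqref{low} applies. Condition on $(\Pi_i)_{i\in K}$. If $Z(a_K)>t$, some tuple $z_K$ has $\|F(u_K,\cdot)\|>tx^K$. By Lemma \ref{lem:PZ}, the other processes then give $Z(F(u_K,\cdot))>tx^K$ with probability at least $c$, and in that case $Z(F)>t$. Thus $\PP(Z(a_K)>t)\le C\,\PP(Z(F)>t)$, and \eqref{Zlow} follows.

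\medskip\noindent\textbf{Step 2}: We show by induction that $N_k(F)\asymp\|F\|$. This is trivial in order zero. The statement in lower orders gives $F_J\asymp a_J$ for nonempty $J$, and hence
\begin{equation}\label{same}
\Psi_F\asymp\Psi_a .
\end{equation}
If $\Psi_F(t)<t$, then Proposition \ref{prop:up} and \eqref{slow} give $\PP(Z(F)>st)\le Cs^{-1}(1+\ln s)^{k-1}$ for $s\ge1$. So $\|F\|\le Ct$. Conversely, if $t>\|F\|$, then $\Psi_F(t)\le Ct$ by Proposition \ref{prop:low}. By \eqref{slow}, $\Psi_F(st)<st$ for some $s$ depending only on $k$. So $N_k(F)\le st$.

\medskip\noindent\textbf{Step 3}: Take $F=f^\alpha$ and use \eqref{rep}. The upper bound in \eqref{twosided} is Proposition \ref{prop:up} with $q=2$. The lower bound follows from \eqref{Zlow}, \eqref{same} and Lemma \ref{lem:basic}(c).

Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:up} and \eqref{slow}. If (ii) fails, then $\Psi_F\equiv\infty$, and \eqref{twosided} gives $\PP(I_k^e(f)=\infty)\ge c$.
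\end{proof}

\subsection{Comparison with simpler moment conditions}

We now answer the question in \cite[Remark 3.9]{BC}.

\begin{thm}\label{thm:question}
For $k=2$, condition \eqref{BCcond} is necessary and sufficient for integrability. For every $k\ge3$ there is an integrable indicator function on $\mathbb R^k$, with Lebesgue control measure, for which \eqref{BCcond} fails.
\end{thm}
\begin{proof}
Let $k=2$ and let $f$ be integrable, so that \eqref{RWcond} holds. Choose $w$ proportional to $F_1+F_2+w_0$, where $w_0>0$ has finite integral. Then $w\otimes w$ dominates a positive multiple of $F_1\otimes F_2$, and \eqref{BCcond} follows.

Let $k\ge3$ and $p_n=n^{-1}(\ln n)^{-3}$, $n\ge3$. Then
\[
\sum p_n\ln(1/p_n)<\infty,\qquad\sum p_n\ln^2(1/p_n)=\infty .
\]
Take mutually disjoint intervals $A_n,B_n$ of length $\sqrt{p_n}$ and $D_3,\ldots,D_k$ of length $1$. Put $H=\bigcup_nA_n\times B_n$ and $f=\one_{H\times D_3\times\cdots\times D_k}$. The function $\one_H$ satisfies \eqref{RWcond}, and $X(f)\le X(\one_H)\prod_jX(\one_{D_j})$. So $f$ is integrable.

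Given a density $w$, put $v_n=\int_{A_n}w\cdot\int_{B_n}w$. On at least half of any interval, $w$ is at most twice its average. Hence $1/w^{\otimes k}\ge2^{-k}p_n/v_n$ on a subset of $A_n\times B_n\times D_3\times\cdots\times D_k$ of measure at least $2^{-k}p_n$.

Since $\sum\sqrt{v_n}\le1$, the sum of $p_n^{3/4}$ over the indices with $v_n>p_n^{3/2}$ is finite. Consequently $\sum p_n\ln^2(1/p_n)$ diverges over the other indices. For these, $p_n/v_n\ge p_n^{-1/2}$. The integral in \eqref{BCcond} is therefore infinite.
\end{proof}

One might hope to use the ordinary marginals $\bar F_J=\int F\,du_{[k]\setminus J}$ in place of $F_J$. By (iii) this gives a sufficient condition, but it is not necessary.

\begin{exam}
Let $k=3$, $p_n=n^{-2}2^{-n}$ and $m_n=2^{2^n}$. Take disjoint unit intervals $A_n,B_{nl},C_{nl}$ for $n\ge1$ and $l\le m_n$. Let $F=p_n/m_n$ on $A_n\times B_{nl}\times C_{nl}$, and $F=0$ elsewhere. On these boxes $\bar F_1=p_n$, and the other five proper marginals equal $p_n/m_n$. The term $J=[3]$ of $\Psi_{\bar F}(1)$ is
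\[
\sum_np_n\big(1+\ln(1/p_n)\big)\big(1+\ln(m_n/p_n^2)\big)\asymp\sum_n\frac1n=\infty .
\]
Now let $b$ agree with $\bar F$, except that $b_1=n^{-2}$ on $A_n$. The factor $1+\ln(1/p_n)$ becomes $1+2\ln n$, and every term of $\Psi_b(1)$ is at most $C\sum n^{-2}(1+\ln n)$. So $F^{1/\alpha}$ is integrable.
\end{exam}

\section{Convergence}\label{sec:conv}

Suppose $N=N_k(F)\in(0,\infty)$. Then $\Psi_F(N)\le2N$, so Proposition \ref{prop:up} and \eqref{slow} give
\begin{equation}\label{weak}
\PP(X_q(F)>t)\le C_{k,q}\frac{\Psi_F(t)}t\le C'_{k,q}\frac Nt\Big(1+\ln\frac tN\Big)^{k-1},\qquad t\ge N,\ q>1 .
\end{equation}
If $N=0$, then $F=0$ a.e.

\begin{prop}\label{prop:conv}
Let $f_n,f,g\in\mathcal L_k$.
\begin{enumerate}[label=(\alph*)]
\item $I_k^e(f_n)\to0$ in probability if and only if $N_k(f_n^\alpha)\to0$.
\item If $g$ is integrable, $f_n\le g$ and $f_n\to f$ a.e., then $N_k(|f_n-f|^\alpha)\to0$ and $I_k^e(f_n)\to I_k^e(f)$ a.s.
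\end{enumerate}
\end{prop}
\begin{proof}
The ``if'' part of (a) follows from \eqref{weak}. Conversely, if $t<N_k(f_n^\alpha)$ then $\Psi_{f_n^\alpha}(t)\ge t$, so $\PP(I_k^e(f_n)^\alpha>t)\ge c$ by \eqref{twosided}.

For (b), \eqref{weak} gives $X_2(g^\alpha)<\infty$ a.s. Dominated convergence for series then gives $X_2(|f_n-f|^\alpha)\to0$ a.s. Now use (a), \eqref{rep} and the inequality
\[
|X(f_n^\alpha)^{1/\alpha}-X(f^\alpha)^{1/\alpha}|\le X(|f_n-f|^\alpha)^{1/\alpha}.\qedhere
\]
\end{proof}

\section{Tail behavior}\label{sec:tail}

Let $\widetilde f$ be the maximum of $f$ over all permutations of its arguments, so that $X(f^\alpha)=X(\widetilde f^\alpha)$. The following is \cite[Theorem 5.4]{BC} without its moment assumption.

\begin{thm}\label{thm:tail}
Let $k\ge2$ and let $f_1,\ldots,f_d\in\mathcal L_k$ be integrable. For $x_1,\ldots,x_d>0$,
\[
\lim_{t\to\infty}\frac{t^\alpha}{(\ln t)^{k-1}}\PP\big(I_k^e(f_i)>tx_i\text{ for some }i\big)
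=\frac{\alpha^{k-1}}{k!\,(k-1)!}\int_{E^k}\bigvee_{i=1}^d\frac{\widetilde f_i^\alpha}{x_i^\alpha}\,d\mu^k<\infty .
\]
\end{thm}

We first isolate the leading term for a bounded kernel, as in \cite{SS}. Let $F$ be symmetric, bounded and zero outside $E_0^k$, where $0<\mu(E_0)<\infty$. The points of $\Pi$ above $E_0$ are $(T_j,\Gamma_j/\mu(E_0))$. Here the $\Gamma_j$ are standard Poisson arrival times, and the $T_j$ are independent of them and i.i.d.\ with law $\mu(\cdot\cap E_0)/\mu(E_0)$. Consider the terms
\[
\mu(E_0)^kF(T_{j_1},\ldots,T_{j_k})/(\Gamma_{j_1}\cdots\Gamma_{j_k}),\qquad j_1<\cdots<j_k .
\]
Let $Y$ be the term with indices $(1,\ldots,k)$, and let $R_q$ be the $\ell^q$ norm of all the others.

\begin{lem}\label{lem:bounded}
For $k\ge2$ and $q>1$, as $t\to\infty$,
\[
\frac{t\,\PP(Y>t)}{(\ln t)^{k-1}}\to\frac{\int F\,d\mu^k}{k!\,(k-1)!},\qquad\PP(R_q>t)=O\big(t^{-1}(\ln t)^{k-2}\big).
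\]
\end{lem}
\begin{proof}
The variables $U_i=(\Gamma_i/\Gamma_{i+1})^i$, $i\le k$, are i.i.d.\ uniform on $(0,1)$ and independent of $(\Gamma_j)_{j>k}$. Moreover $\Gamma_1\cdots\Gamma_k=\Gamma_{k+1}^kU_1\cdots U_k$, and
\[
\PP\big((U_1\cdots U_m)^{-1}>t\big)\sim t^{-1}(\ln t)^{m-1}/(m-1)! .
\]
By Breiman's lemma \cite{Br}, multiplication by an independent $\zeta\ge0$ with a finite moment of some order greater than $1$ multiplies this tail asymptotically by $\EE\zeta$. Since $\EE\Gamma_{k+1}^{-k}=1/k!$ and $\EE\Gamma_{k+1}^{-p}<\infty$ for $p<k+1$, the first claim follows.

Put $\Xi=k+\sum_{j>k}(\Gamma_{k+1}/\Gamma_j)^q$. Then $\sum_{j\ge i}\Gamma_j^{-q}\le\Gamma_i^{-q}\,\Xi$ for $i\le k+1$. Given $\Gamma_{k+1}$, the variable $\Xi-k-1$ is a Poisson sum of terms bounded by $1$, with mean $\Gamma_{k+1}/(q-1)$. So $\Xi$ has all moments. Every index in $R_q$ satisfies $j_i\ge i$ and $j_k\ge k+1$. Hence $R_q$ is at most a constant times
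\[
\frac{\Xi^{k/q}}{\Gamma_1\cdots\Gamma_{k-1}\Gamma_{k+1}}=\frac{\Xi^{k/q}\,\Gamma_{k+1}^{-k}\,U_k^{-(k-1)/k}}{U_1\cdots U_{k-1}} .
\]
The last numerator has a finite moment of some order greater than $1$. Breiman's lemma with $m=k-1$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $F=\bigvee_i\widetilde f_i^\alpha/x_i^\alpha$. The probability in question is $\PP(X(F)>t^\alpha)$. Since $X(F)<\infty$ a.s., we have $\int F\le\Psi_F(1)<\infty$. Take $E_n\uparrow E$ of finite measure, and let $F^{(n)}=F\one_{\{F\le n\}\cap E_n^k}$. Then
\[
X(F)=X(F^{(n)})\vee X(F-F^{(n)}).
\]
For $F^{(n)}$ we have $Y\le X(F^{(n)})\le Y\vee R_2$. By Lemma \ref{lem:bounded} and \eqref{weak}, every limit point of $t(\ln t)^{1-k}\PP(X(F)>t)$ as $t\to\infty$ therefore lies between
\[
\frac{\int F^{(n)}}{k!\,(k-1)!}\qquad\text{and}\qquad\frac{\int F^{(n)}}{k!\,(k-1)!}+C\,N_k(F-F^{(n)}).
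\]
The last summand tends to zero as $n\to\infty$, by Proposition \ref{prop:conv}(b). Replacing $t$ by $t^\alpha$ completes the proof.
\end{proof}

\section{Independence}\label{sec:ind}

The next result extends \cite[Theorem 6.5 and Corollary 6.8]{BC}, for integrable functions, to a single criterion with no moment assumption. As in \cite{RS,BC}, dependence is detected from tails, but we need no product formula.

\begin{thm}
Let $f_i\in\mathcal L_{k_i}$, $i\le d$, be integrable, and let $A_i$ be the set of $u\in E$ for which $\widetilde f_i(u,\cdot)$ is not a.e.\ zero. (If $k_i=1$, then $A_i=\{f_i>0\}$.) The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the variables $I^e_{k_i}(f_i)$ are mutually independent;
\item they are pairwise independent;
\item $\mu(A_i\cap A_j)=0$ for $i\ne j$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $G_i=\widetilde f_i^\alpha$. By symmetry, $G_i=0$ a.e.\ outside $A_i^{k_i}$. So $X(G_i)$ is a.s.\ a function of the points of $\Pi$ above $A_i$, and (iii) implies (i). Clearly (i) implies (ii).

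Suppose that $\mu(A_1\cap A_2)>0$. Split $\Pi$ into independent Poisson processes $\Pi',\Pi''$ of intensity $\nu/2$. Let $Y_i(u)$ be $X(G_i(u,\cdot))$ computed from $\Pi''$, with $Y_i=G_i$ if $k_i=1$. For each $u\in A_i$ we have $Y_i(u)>0$ a.s. Hence $H=\int Y_1\wedge Y_2\,d\mu>0$ a.s.

A point $(u,x)\in\Pi'$ with $tx<Y_1(u)\wedge Y_2(u)$ makes both $X(G_1)$ and $X(G_2)$ exceed $t$. By Fatou's lemma,
\[
\liminf_{t\to\infty}t\,\PP\big(X(G_1)\wedge X(G_2)>t\big)\ge\liminf_{t\to\infty}t\,\EE\big(1-e^{-H/2t}\big)\ge\tfrac12\EE H>0 .
\]
Under independence, \eqref{weak} would make this probability $O(t^{-2}(\ln t)^{k_1+k_2-2})$. Thus (ii) implies (iii).
\end{proof}

\section{Multiple stable integrals}\label{sec:stable}

Let $0<\alpha<2$ and $k\ge2$. Let $f:E^k\to\mathbb R$ be measurable, symmetric and zero on the diagonals. Attach independent symmetric signs $\varepsilon_z$ to the points of $\Pi$. Summing over the $k$-element subsets of $\Pi$, set
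\[
I_k^s(f)=\sum\varepsilon_{z_1}\cdots\varepsilon_{z_k}\,f(u)\,(x^{[k]})^{-1/\alpha},\qquad Q^2=\sum f(u)^2(x^{[k]})^{-2/\alpha}.
\]
If $Q<\infty$, the first series converges in $L^2$ given $\Pi$, in any order. The multiple integral of $f$ with respect to a symmetric $\alpha$-stable random measure with control measure $\mu$ exists if and only if $Q<\infty$ a.s. It then has the law of $I_k^s(f)$ times a constant depending only on $k$ and $\alpha$. See \cite{SS,ST}, or the summary in \cite[Section 2.1]{BJ}.

\begin{thm}
Put $F=|f|^\alpha$. The multiple stable integral of $f$ exists if and only if $\Psi_F(1)<\infty$. In that case
\[
\PP\big(|I_k^s(f)|^\alpha>t\big)\asymp\min\{1,\Psi_F(t)/t\},\qquad t>0,
\]
with constants depending only on $k$ and $\alpha$, and
\[
\lim_{t\to\infty}\frac{t^\alpha}{(\ln t)^{k-1}}\PP\big(|I_k^s(f)|>t\big)=\frac{\alpha^{k-1}}{k!\,(k-1)!}\int_{E^k}|f|^\alpha d\mu^k .
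\]
\end{thm}

The limit is that of \cite[Theorem 5.3]{SS}, now for every integrable kernel.

\begin{proof}
In this proof constants may depend on $\alpha$. We have $X(F)\le Q^\alpha\le X_{2/\alpha}(F)$. So the first claim follows from Theorem \ref{thm:main} and Proposition \ref{prop:up}. Chebyshev's inequality given $\Pi$ yields
\begin{equation}\label{cheb}
\PP\big(|I_k^s(f)|^\alpha>t\big)\le\EE\big[1\wedge Q^2t^{-2/\alpha}\big]=\int_0^1\PP\big(Q^\alpha>ts^{\alpha/2}\big)ds\le C\,\frac{\Psi_F(t)}t ,
\end{equation}
because $\Psi_F$ is nondecreasing and $\alpha<2$.

Bonami's inequality \cite{Bo} states that $\EE[I_k^s(f)^4\mid\Pi]\le9^kQ^4$. By the Paley--Zygmund inequality, $\PP(|I_k^s(f)|\ge Q/2\mid\Pi)\ge c$. Hence
\[
\PP\big(|I_k^s(f)|^\alpha>t\big)\ge c\,\PP\big(X(F)>2^\alpha t\big),
\]
and \eqref{twosided} gives the lower bound.

For the limit, let $f^{(n)}=f\one_{\{F\le n\}\cap E_n^k}$ and $F^{(n)}=|f^{(n)}|^\alpha$. Split $I_k^s(f)$ into the leading term of $I_k^s(f^{(n)})$, the rest of that series, and $I_k^s(f-f^{(n)})$. The first part has modulus $Y^{1/\alpha}$, with $Y$ as in Lemma \ref{lem:bounded}. Fix $\epsilon\in(0,1/2)$. By that lemma with $q=2/\alpha$ and the argument in \eqref{cheb}, the second part exceeds $\epsilon t$ in modulus with probability $O(t^{-\alpha}(\ln t)^{k-2})$. By \eqref{cheb} and \eqref{weak},
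\[
\limsup_{t\to\infty}\frac{t^\alpha}{(\ln t)^{k-1}}\PP\big(|I_k^s(f-f^{(n)})|>\epsilon t\big)\le C\epsilon^{-\alpha}N_k(F-F^{(n)}).
\]
Compare the event $\{|I_k^s(f)|>t\}$ with the events $\{Y^{1/\alpha}>(1\pm2\epsilon)t\}$. Then let $t\to\infty$, $n\to\infty$ and $\epsilon\to0$, in this order.
\end{proof}

\appendix
\section{Proofs of the volume estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:volup}}

Assume that $V(h)<\infty$ and that $P_s(h)$ is nonempty. Let $\pi_r$ minimize $\Delta_h$ over $\mathcal P_r(\Lambda)$. The indicators of the blocks of $\pi_r$ span a space of dimension $r$. We can therefore choose $B_r\in\pi_r$ successively so that $\one_\Lambda,\one_{B_2},\ldots,\one_{B_n}$ are linearly independent. Their determinant is a nonzero integer.

For $y\in P_s(h)$, the numbers $y(B)-h(B)$, $B\in\pi_r$, are nonnegative and sum to $\Delta_h(\pi_r)+s$. So $y(B_r)$ lies in an interval of that length. Hence
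\[
|P_s(h)|\le\prod_{r=2}^n\big(\Delta_h(\pi_r)+s\big)\le(1+|s|)^{n-1}V(h).\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:geo}}

Here $c$, $C$ and the constants in $O(\cdot)$ depend only on $n$. Put
\[
\eta=1+\max_{I,J\subset\Lambda}\delta(I,J)\ge1,\qquad\kappa(I)=h(\Lambda)-h(I)-h(\Lambda\setminus I).
\]
We prove the following stronger statement by induction on $n$.

\medskip\noindent\textbf{Claim.} \emph{Either $V(h)\le C_nW(h)$, or there are nonempty proper subsets $I,J$ with $V(h)\le C_nT_{I,J}(h)$ and $\kappa(I),\kappa(J)\le C_n\eta$.}

\medskip
For $n=1$ we have $V=W=1$. Let $n\ge2$.

\medskip\noindent\textbf{Step 1: second differences.} For distinct $i,j\notin K$ let
\[
D_h(i,j|K)=h(K\cup\{i,j\})-h(K\cup\{i\})-h(K\cup\{j\})+h(K)\ge-\eta ,
\]
and let $M$ be the maximum of their absolute values. Telescoping gives $h(A)=\sum_{i\in A}h(\{i\})+O(M)$. Thus every $\kappa(I)$, and every $\Delta(\pi)$ for $h$ or one of its minors, is $O(M)$.

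For any $A,I\subset\Lambda$,
\begin{equation}\label{split}
-\eta\le h(A)-h(A\cap I)-h(A\setminus I)\le\kappa(I)+2\eta .
\end{equation}
The left inequality is $\delta(A\cap I,A\setminus I)\le\eta$. The right one is the sum of $\delta(A,I)\le\eta$ and $\delta(A\cup I,\Lambda\setminus I)\le\eta$.

If $i\in I$ and $j\notin I$, the second difference of $A\mapsto h(A\cap I)+h(A\setminus I)$ in $i,j$ vanishes. So \eqref{split} gives $D_h(i,j|K)\le2\kappa(I)+6\eta$. Also $\Delta_h(\pi)\ge\kappa(I)-n\eta$ when $I$ is a block of $\pi$. Therefore
\begin{equation}\label{separate}
\Delta_h(\pi)\ge\tfrac12D_h(i,j|K)-(n+3)\eta\qquad\text{if $\pi$ separates $i$ from $j$.}
\end{equation}

\medskip\noindent\textbf{Step 2: reduction.} Let $\rho>1$ be a large constant, chosen below in terms of $n$ and $C_{n-1}$.

Suppose first that $M\le\rho\eta$. Choose nonempty proper $I,J$ maximizing $\delta$. This is possible because $\delta$ vanishes on nested pairs, including the pairs $I=J$. Then $T_{I,J}(h)\ge e^{\eta-1}$, while $V(h)\le(C\rho\eta)^{n-1}$ and $\kappa(I),\kappa(J)\le C\rho\eta$. So the second alternative of the Claim holds.

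From now on let $M>\rho\eta$. Then $M=D_h(i,j|K)$ for some $i,j,K$. Merge $i$ and $j$ into one element, obtaining a set $\Lambda'$ of size $n-1$. Identify its subsets with the subsets of $\Lambda$ that do not separate $i$ from $j$, and let $h'$ be the restriction of $h$ to them. The value of $\eta$ for $h'$ is at most that for $h$. Every partition of $\Lambda'$ is a partition of $\Lambda$, and the factor $r=n$ of $V(h)$ is $O(M)$. Hence
\begin{equation}\label{merge}
V(h)\le CM\,V(h').
\end{equation}
Apply the Claim to $h'$. In each alternative we shall recover the factor $M$.

\medskip\noindent\textbf{Step 3: the case $V(h')\le C_{n-1}W(h')$.} Here $P'=P_0(h')$ is nonempty. Map $y\in\mathbb R^\Lambda$ to $v\in\mathbb R^{\Lambda'}$ by adding the coordinates $i$ and $j$. Above $v\in P'$, the fiber of $P_0(h)$ is an interval in $y_i$ of length $\ell(v)_+$, where
\[
\ell(v)=\min_{A,B}\big\{v(A\cup B)+v(A\cap B)-h(A)-h(B)\big\}.
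\]
The minimum is over $A$ containing $i$ but not $j$, and $B$ containing $j$ but not $i$. Indeed, the sets $A$ give the lower bounds on $y_i$ and the sets $B$ give the upper bounds. The function $\ell$ is concave and $C$-Lipschitz. On $P'$ it satisfies $\ell\ge-\eta$, by the definition of $\eta$.

To find a long fiber we use the marginal vectors of Shapley \cite{Sh}. Given an ordering of $\Lambda$ with initial segments $K_m$, let the $m$th element receive the coordinate $h(K_m)-h(K_{m-1})$. The resulting vector $y$ has $y(\Lambda)=h(\Lambda)$. Summing $\delta(A\cap K_m,K_{m-1})\le\eta$ over the positions $m$ of the elements of $A$ gives $y(A)\ge h(A)-n\eta$.

Let $y$ and $\widetilde y$ come from orderings that begin with $K,i,j$ and $K,j,i$ and are otherwise identical. They have the same image $v^0$, and $y_j=\widetilde y_j+M$. For $A,B$ as above,
\[
v^0(A\cup B)+v^0(A\cap B)=y(A)+\widetilde y(B)+M\ge h(A)+h(B)+M-2n\eta .
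\]
Thus $\ell(v^0)\ge M-2n\eta$, and $v^0$ violates the constraints of $P'$ by at most $n\eta$.

Hoffman's theorem \cite{Ho} states that the distance from a point to a nonempty polyhedron $\{v:\mathsf Av\ge\mathsf b\}$ is at most the largest violation of a constraint, times a constant depending only on $\mathsf A$. So there is $v^*\in P'$ within $C\eta$ of $v^0$, and $\ell(v^*)\ge M-C\eta$. By concavity, $\ell\ge(M-C\eta)/2\ge M/4$ on $\frac12(v^*+P')\subset P'$, provided $\rho$ is large. Fubini's theorem yields
\[
W(h)\ge2^{-(n-2)}\,W(h')\,M/4 .
\]
With \eqref{merge}, this gives the first alternative for $h$.

\medskip\noindent\textbf{Step 4: the remaining case.} Now $V(h')\le C_{n-1}T_{I,J}(h')$, where $I,J$ do not separate $i$ from $j$ and $\kappa(I),\kappa(J)\le C_{n-1}\eta$. The four minors in $T_{I,J}$ live on the four sets
\[
I\cap J,\qquad I\setminus J,\qquad J\setminus I,\qquad\Lambda\setminus(I\cup J).
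\]
One of these sets, say $R$, contains $i$ and $j$. Let $g$ and $g'$ be the corresponding minors of $h$ and $h'$. The other three minors and $\delta(I,J)$ are the same for $h$ and $h'$. By \eqref{merge}, it suffices to show
\begin{equation}\label{gain}
V(g)\ge cM\,V(g').
\end{equation}

Applying \eqref{split} with $I$ and then with $J$ shows that, up to $O(\eta)$, $h(A)$ is the sum of the values of $h$ on the intersections of $A$ with the four sets. It follows that $g(B)=h(B)+O(\eta)$ for $B\subset R$, and that
\[
D_g(i,j|K\cap R)=D_h(i,j|K)+O(\eta)=M+O(\eta).
\]
The value of $\eta$ for $g$ is at most that for $h$. So \eqref{separate}, applied to $g$, gives $\Delta_g(\pi)\ge M/4$ for every partition $\pi$ of $R$ separating $i$ from $j$, provided $\rho$ is large.

In particular, the factor $r=|R|$ of $V(g)$ is at least $M/4$. For $r<|R|$, the $r$th factor of $V(g)$ is at least the smaller of $M/4$ and the $r$th factor of $V(g')$. The latter is $O(M)$ by Step 1, so this minimum is at least $c$ times the $r$th factor of $V(g')$. Multiplying over $r$ proves \eqref{gain}, and with it the Claim. \qed

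\end{document}
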